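\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\sL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\allowdisplaybreaks

\title[Dirichlet heat kernel estimates via the largest jump]
{Dirichlet heat kernel estimates for unimodal L\'evy processes via the largest jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

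\begin{abstract}
Cho, Kang and Kim proved two-sided small time estimates for the Dirichlet heat kernel, in a $C^{1,1}$ open set, of a pure jump isotropic unimodal L\'evy process whose small jumps may have low intensity. We give a short, self-contained proof of their theorem. The kernel is written as an expectation by cutting the path at its largest jump, and its boundary decay is obtained from a barrier that is controlled by subadditivity. No Fourier analysis, Harnack inequality, boundary Harnack principle or gradient estimate is used. The proof also removes the regularity assumption on the L\'evy density.
\end{abstract}

\maketitle

\section{Introduction and Main results}

\subsection{Introduction}

The Dirichlet heat kernel $p_D(t,x,y)$ of a L\'evy process is the transition density of the process killed outside an open set $D$. It is rarely explicit, so one looks for matching upper and lower bounds. For isotropic stable processes in $C^{1,1}$ open sets, such bounds were found by Chen, Kim and Song \cite{CKS10}. Bogdan, Grzywny and Ryznar \cite{BGR10} expressed them as the product of the free kernel and two survival probabilities. This form persists for processes whose exponent has a positive lower scaling index \cite{BGR14,CKS14}.

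When that index is zero, as it is for geometric stable processes, the free kernel can be unbounded and an exponential factor enters the estimates. Grzywny, Ryznar and Trojan \cite{GRT19} studied this situation in $\R^d$. Cho, Kang and Kim \cite[Theorem 1.5]{CKK} then obtained small time estimates in $C^{1,1}$ open sets. Their proof has three stages. The free kernel is estimated by Fourier analysis, building on \cite{GRT19}. The survival probability is estimated using the Harnack and boundary Harnack inequalities of \cite{GK18} and the gradient estimates of \cite{KuR16}. The two are then combined through exit time decompositions, separately for each of the two cases of the theorem.

The aim of this paper is to prove the same theorem without any of these tools. We rely on two observations.

The first is that cutting the path at its largest jump gives an exact formula for $p_D$ (Proposition \ref{p:formula}). The formula involves only the L\'evy density and two independent paths, started from $x$ and from $y$. Both boundary factors and the exponential factor can be read from it. The upper bound becomes one dyadic sum, which covers both cases of the theorem and needs no prior estimate of the free kernel.

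The second is that, when a half-space barrier is bent around a ball, the error can be integrated in the normal direction before it is estimated. Only increments of the half-line profile then appear, and subadditivity controls them (Proposition \ref{p:barrier}). Pointwise bounds on derivatives of the profile, for which \cite{CKK} uses \cite{GK18,KuR16}, are not needed.

Several ingredients have precedents. Conditioning on all but the largest term of a sum is a device from rare event simulation \cite{AB97,AK06}, and the joint law of a subordinator and its largest jumps is studied in \cite{Pe93}. Separating large jumps and bounding the remainder with exponential weights is a standard route to heat kernel upper bounds \cite{BGK09,CKuS87}. The first inequality in \eqref{e:onejump} below is known; see \cite[Lemma 3.3]{CKS12}. Barriers obtained by composing the renewal function with the distance to the boundary come from \cite{KSV12}. They were developed for unimodal processes in \cite{BGR15}, under a Harnack-type condition on the derivative of the renewal function, and our barrier is a resolvent version of theirs. Estimates of the kind in Lemma \ref{l:V}(ii) are known \cite{BGR15,KMR13}; we include a direct proof. For recent analytic work on boundary decay, see \cite{HLS24} for the logarithmic Laplacian and \cite{GR26} for operators of positive order.

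Section \ref{s:formula} contains the formula, Section \ref{s:barrier} the barrier, and Section \ref{s:survival} the survival estimates. The theorem is proved in Section \ref{s:proof}, and Section \ref{s:example} gives two examples. The large time and Green function estimates of \cite{CKK} are not treated here.

\medskip
\noindent{\bf Notations}: We write $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$, and $f\asymp g$ means that $f/g$ is bounded between two positive constants. The open ball with center $x$ and radius $r$ is $B(x,r)$, the area of the unit sphere is $\omega$, and $\delta_D(x):=\dist(x,\partial D)$. The constant $c$ may change at each occurrence, while $C_0,C_1,C_2$ are fixed. Dependence on $\psi$ includes dependence on the function $\ell$ and on the constants in the conditions below.

\subsection{Setup}

Throughout, $Y$ is a pure jump isotropic unimodal L\'evy process in $\R^d$. Its exponent is
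\[
\psi(\xi)=\int_{\R^d}\big(1-\cos\ip{\xi,z}\big)\nu(z)\,dz,
\]
where $\nu(z)=\nu(|z|)$ is radially non-increasing, and the density $p(t,\cdot)$ of $Y_t-Y_0$ is radially non-increasing as well. We always assume the following.

\medskip
\noindent{\bf (A$_0$)} The L\'evy measure is infinite. There are a continuous function $\ell:(0,\infty)\to(0,\infty)$ and constants $\kappa_1,\kappa_2,c>0$ and $-d<\alpha_1\le\alpha_2<2$ such that
\begin{gather*}
\kappa_1r^{-d}\ell(1/r)\le\nu(r)\le\kappa_2r^{-d}\ell(1/r)\quad\text{for } r>0,\\
c^{-1}(R/r)^{\alpha_1}\le \ell(R)/\ell(r)\le c(R/r)^{\alpha_2}\quad\text{for } 1<r\le R.
\end{gather*}

The next three conditions are assumed only where stated.

\medskip
\noindent{\bf (C)} There are $\gamma<2$ and $c>0$ such that $\ell(R)/\ell(r)\le c(R/r)^\gamma$ for $0<r\le R\le1$.

\smallskip
\noindent{\bf (S-1)} $\limsup_{r\to\infty}\ell(r)<\infty$.

\smallskip
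\noindent{\bf (S-2)} $\limsup_{r\to\infty}\ell(r)=\infty$, and for some $r_0>0$ we have $\ell(r)\asymp\sup_{[r_0,r]}\ell$ for $r>r_0$.

\begin{defn}
For $d\ge2$, an open set $D$ is $C^{1,1}$ with characteristics $(R_0,\Lambda)$ if each $Q\in\partial D$ is the origin of an orthonormal coordinate system $(\tilde y,y_d)$ in which $D\cap B(0,R_0)=\{y\in B(0,R_0):y_d>\Gamma(\tilde y)\}$. Here $\Gamma(0)=0$, $\nabla\Gamma(0)=0$, and both the supremum norm and the Lipschitz constant of $\nabla\Gamma$ are at most $\Lambda$. For $d=1$, we require that $D$ be a union of open intervals whose lengths and mutual distances are at least $R_0$.
\end{defn}

Put $R_1:=1\wedge(R_0/2)\wedge\Lambda^{-1}$, omitting $\Lambda^{-1}$ if $d=1$. Let $Q$ be a boundary point nearest to $x\in D$, and let $\bn=(x-Q)/|x-Q|$. Since $|\Gamma(\tilde y)|\le\Lambda|\tilde y|^2/2$, we have
\begin{equation}\label{e:balls}
B(Q+R\bn,R)\subset D\quad\text{and}\quad B(Q-R\bn,R)\subset D^c\qquad\text{for }0<R\le R_1.
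\end{equation}
This is the only property of $D$ that we use.

Let $\tau_D:=\inf\{t\ge0:Y_t\notin D\}$. We take the usual version of $p_D$, given by Hunt's formula. Thus $p_D(t,x,\cdot)$ is a density of $\P_x(Y_t\in dy,\,t<\tau_D)$ for every $x\in D$, and symmetry and the Chapman--Kolmogorov equation hold at every point.

Besides the L\'evy--It\^o decomposition, we use four textbook facts.

\smallskip
\noindent{\bf (F1)} \emph{Compensation formula} \cite[Section O.5]{Be96}. Write $\Delta Y_s=Y_s-Y_{s-}$. For predictable $\Phi_s(z)\ge0$,
\[
\E\sum_{s:\,\Delta Y_s\ne0}\Phi_s(\Delta Y_s)=\E\int_0^\infty\int_{\R^d}\Phi_s(z)\nu(z)\,dz\,ds.
\]

\noindent{\bf (F2)} \emph{Dynkin's formula}. Let $\sL g(x)=\mathrm{P.V.}\int(g(x+z)-g(x))\nu(z)\,dz$. For $g\in C_b^2(\R^d)$, $q>0$ and a bounded stopping time $\sigma$,
\[
g(x)-\E_x\big[e^{-q\sigma}g(Y_\sigma)\big]=\E_x\int_0^\sigma e^{-qs}(q-\sL)g(Y_s)\,ds.
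\]

\noindent{\bf (F3)} \emph{Hunt's switching identity} \cite[Theorem II.5]{Be96}. The semigroup of a symmetric L\'evy process killed outside an open set $D$ is symmetric on $L^2(D)$.

\smallskip
\noindent{\bf (F4)} \emph{Wiener--Hopf factorization} \cite[Proposition VI.3 and Theorem VI.5]{Be96}. Let $X$ be a symmetric real L\'evy process with infinite L\'evy measure, started at $0$. Let $\overline X_t=\sup_{s\le t}X_s$, and let $\zeta$ be an independent exponential time. Then $\overline X_\zeta$ and $\overline X_\zeta-X_\zeta$ are independent and have the same law.

\subsection{Main results}

As in \cite{CKK}, define for $r>0$
\[
K(r):=r^{-2}\int_0^rs\,\ell(1/s)\,ds,\qquad L(r):=\int_r^\infty\ell(1/s)\,\frac{ds}{s},\qquad h(r):=K(r)+L(r).
\]
Let $\ell^*(r):=\sup_{[1,r]}\ell$ for $r\ge1$. Under {\bf (S-2)}, set
\[
\ell^{-1}(v):=\inf\{r\ge1:\ell^*(r)>v\},\qquad \vartheta_a(t):=\frac1{\ell^{-1}(a/t)},\qquad \theta_a(r,t):=r\vee\vartheta_a(t).
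\]
We abbreviate
\[
\Psi_t(x):=\Big(1\wedge\frac1{tL(\delta_D(x))}\Big)^{1/2},\qquad H_b(t,r):=t\nu(r)e^{-bth(r)}.
\]

\begin{thm}\label{t:main}
Assume {\bf (A$_0$)}. Let $D$ be a $C^{1,1}$ open set with characteristics $(R_0,\Lambda)$, and assume {\bf (C)} if $D$ is unbounded. Let $T>0$ and write $r=|x-y|$.

\smallskip
\noindent(i) Under {\bf (S-1)}, there are positive constants $c_1=c_1(d,\psi)$, $c_2=c_2(d,\psi,T)$ and $c_3=c_3(d,\psi,T,R_0,\Lambda)$ such that for all $t\in(0,T]$ and all distinct $x,y\in D$,
\[
c_3^{-1}H_{c_1}(t,r)\le\frac{p_D(t,x,y)}{\Psi_t(x)\Psi_t(y)}\le c_3H_{c_2}(t,r).
\]

\noindent(ii) Under {\bf (S-2)}, for every $\eta>0$ there are positive constants $a_0=a_0(d,\psi)$, $c_4=c_4(d,\psi,R_0,\Lambda)$, $c_5=c_5(d,\psi)$ and $c_6=c_6(d,\psi,T,\eta,R_0,\Lambda)$ such that for all $t\in(0,T]$ and all $x,y\in D$,
\[
c_6^{-1}H_{c_4}\big(t,\theta_\eta(r,t)\big)\le\frac{p_D(t,x,y)}{\Psi_t(x)\Psi_t(y)}\le c_6H_{c_5}\big(t,\theta_{a_0}(r,t)\big).
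\]

\noindent If {\bf (C)} fails, then $c_3$ and $c_6$ also depend on $\diam D$.
\end{thm}

\begin{remark}
(i) Theorem \ref{t:main} is \cite[Theorem 1.5]{CKK} with two hypotheses removed. One is condition {\bf (B)} of that paper, which requires that $\nu$ be absolutely continuous, that $-\nu'(r)/r$ be non-increasing, and that $\nu(r)\le c\nu(r+1)$ for $r\ge1$. The other is the requirement that, for $d>1$, either $\alpha_1>-1$ or $Y$ be a subordinate Brownian motion.

(ii) The dependence on $\diam D$ in the absence of {\bf (C)} is not displayed in \cite{CKK}. It enters there through the doubling of $\nu$ on bounded intervals \cite[(5.1)]{CKK}, and Example \ref{ex:diam} shows that it cannot be avoided.
\end{remark}

\section{A formula for the heat kernel}\label{s:formula}

We first collect some elementary bounds. By {\bf (A$_0$)}, for all $r>0$,
\[
N(r):=\int_{|z|>r}\nu(z)\,dz\asymp L(r),\qquad \Sigma(r):=\int_{|z|\le r}|z|^2\nu(z)\,dz\asymp r^2K(r).
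\]
Since $h(r)=\int_0^\infty(1\wedge s^2/r^2)\ell(1/s)s^{-1}ds$, the function $h$ is decreasing, $h(0+)=\infty$, and
\begin{equation}\label{e:h}
h(r/k)\le k^2h(r)\qquad\text{for }k\ge1,\ r>0.
\end{equation}
Fix $\alpha\in[1,2)$ with $\alpha\ge\alpha_2$, and also $\alpha\ge\gamma$ if {\bf (C)} holds. Put $\beta:=d+\alpha_1>0$.

\begin{lemma}\label{l:scaling}
Let $R_*<\infty$; under {\bf (C)} we also allow $R_*=\infty$. With constants depending on $d,\psi,R_*$, we have for $0<s\le r<R_*$
\begin{gather}
\ell(1/s)\le c(r/s)^\alpha\ell(1/r),\qquad \nu(s)\le c(r/s)^{d+2}\nu(r),\label{e:sc1}\\
K(r)\asymp\ell(1/r),\qquad \Sigma(s)\le c(s/r)^{2-\alpha}r^2K(r).\label{e:sc2}
\end{gather}
Moreover, for $0<s\le r\le4$,
\begin{equation}\label{e:sc3}
\nu(r)\le c(s/r)^\beta\nu(s),\qquad \ell(1/r)\le ch(r),\qquad h(r)\asymp L(r)\asymp N(r).
\end{equation}
\end{lemma}

\begin{proof}
As $\ell$ is continuous and positive, the scaling bounds in {\bf (A$_0$)} extend to any half-line $[\eps,\infty)$ with $\eps>0$. Together with {\bf (C)} when $R_*=\infty$, this gives \eqref{e:sc1} and the first bound in \eqref{e:sc3}. Integrating \eqref{e:sc1} gives $K(r)\le c\ell(1/r)$, because $\alpha<2$. The reverse bound follows from $\Sigma(r)\ge cr^{d+2}\nu(r)$. Then $\Sigma(s)\le cs^2\ell(1/s)$ yields the rest of \eqref{e:sc2}. Finally, for $r\le4$ we have $L(r)\ge\int_r^{2r}\ell(1/s)s^{-1}ds\ge c\ell(1/r)\ge cK(r)$.
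\end{proof}

Let $J_t:=\sup_{s\le t}|\Delta Y_s|$, so that $\P(J_t\le\rho)=e^{-tN(\rho)}$. Let $M^\rho$ be obtained from $Y-Y_0$ by deleting the jumps of size greater than $\rho$. It is a symmetric L\'evy process and a martingale, independent of the deleted jumps, and $\E|M^\rho_t|^2=t\Sigma(\rho)$. Doob's inequality for $M^r$ gives Pruitt's bound \cite{Pr81}:
\begin{equation}\label{e:pruitt}
\P_0\Big(\sup_{s\le t}|Y_s|\ge r\Big)\le tN(r)+tr^{-2}\Sigma(r)\le C_0th(r).
\end{equation}

Under $\P_{x,y}$, let $Y$ and $Y'$ be independent copies of the process, started from $x$ and $y$. A prime marks quantities that belong to $Y'$. For fixed $t$ and $0<s<t$, put
\[
Z_s:=|Y_s-Y'_{t-s}|,\qquad A_s:=\big\{s<\tau_D,\ \ t-s<\tau'_D,\ \ J_s\vee J'_{t-s}<Z_s\big\}.
\]

\begin{prop}\label{p:formula}
Let $D$ be open, $t>0$ and $x\in D$. For almost every $y\in D$,
\begin{equation}\label{e:formula}
p_D(t,x,y)=\int_0^t\E_{x,y}\big[\nu(Z_s);A_s\big]\,ds.
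\end{equation}
\end{prop}

\begin{proof}
For Borel $g\ge0$, let $Q^\rho_ug(w):=\E_w[g(Y_u);u<\tau_D,\,J_u<\rho]$, which vanishes for $w\notin D$. The L\'evy measure is infinite and charges no sphere. Hence, almost surely, exactly one jump in $(0,t]$ has size $J_t$. Summing over the time of this jump, and using the strong Markov property at jump times and then {\bf (F1)}, we get
\begin{align}
\E_x[g(Y_t);t<\tau_D]
&=\E_x\sum_{s\le t}\1_{\{s\le\tau_D,\ J_{s-}<|\Delta Y_s|\}}\,Q^{|\Delta Y_s|}_{t-s}g(Y_s)\notag\\
&=\int_0^t\E_x\Big[\int_D\nu(w-Y_s)\1_{\{J_s<|w-Y_s|\}}Q^{|w-Y_s|}_{t-s}g(w)\,dw;\ s<\tau_D\Big]ds.\label{e:cut}
\end{align}
The operator $Q_u^\rho$ is $e^{-uN(\rho)}$ times the killed semigroup of the process with increments $M^\rho$. So it is symmetric by {\bf (F3)}. This holds for every $\rho$, and a monotone class argument gives, for Borel $\Phi\ge0$,
\[
\int_D\E_w\big[\Phi(w,Y_u,J_u);u<\tau_D\big]dw=\int_D\E_y\big[\Phi(Y_u,y,J_u);u<\tau_D\big]dy.
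\]
Apply this to the inner integral in \eqref{e:cut}. That is, freeze $v=Y_s$ and $j=J_s$, and take $u=t-s$ and $\Phi(w,y,j')=\nu(w-v)\1_{\{j\vee j'<|w-v|\}}g(y)$. Then \eqref{e:cut} becomes the integral over $D$ of $g(y)$ times the right side of \eqref{e:formula}.
\end{proof}

The next lemma removes the exceptional null set from the resulting bounds.

\begin{lemma}\label{l:ae}
Let $t>0$ and $x,y\in D$. Suppose that $g(s,z)\to g(t,y)<\infty$ as $s\uparrow t$ and $z\to y$. If, for each $s<t$, we have $p_D(s,x,z)\le g(s,z)$ for almost every $z\in D$, then $p_D(t,x,y)\le g(t,y)$. The same is true with both inequalities reversed.
\end{lemma}

\begin{proof}
Write $p_D(t,x,y)=\int_Dp_D(t-\eps,x,z)p_D(\eps,y,z)\,dz$, and fix $0<\delta<\delta_D(y)$. By unimodality, the part of the integral over $|z-y|\ge\delta$ is at most $p(\eps,\delta)\le c\delta^{-d}\P_0(|Y_\eps|\ge\delta/2)$. This tends to $0$ as $\eps\downarrow0$, while the mass of $p_D(\eps,y,\cdot)$ on $B(y,\delta)$ tends to $1$. Let $\eps\downarrow0$ and then $\delta\downarrow0$.
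\end{proof}

\section{Barriers with explicit decay}\label{s:barrier}

Constants in this section depend only on $d$ and $\psi$. Let $X$ be the last coordinate of $Y-Y_0$. By isotropy, $\ip{\bn,Y-Y_0}$ has the law of $X$ for every unit vector $\bn$. For $a\in\R$ and $q>0$, define
\[
S_a:=\inf\{t\ge0:X_t>a\},\qquad V_q(a):=1-\E e^{-qS_a}=\P(\overline X_\zeta\le a),
\]
where $\zeta$ is an independent exponential time of rate $q$. The function $V_q$ is non-decreasing, takes values in $[0,1]$, and vanishes on $(-\infty,0)$.

\begin{lemma}\label{l:V}
(i) $V_q(a+b)\le V_q(a)+V_q(b)$ for $a\in\R$ and $b\ge0$.

\noindent(ii) $V_q(a)\asymp\big(1\wedge q/h(a)\big)^{1/2}$ for $q>0$ and $0<a\le1$.

\noindent(iii) Let $G(a)=\int V_q(a+u)\chi(u)\,du$, where $\chi\in C_c^\infty(0,\infty)$ is a probability density. For every $a>0$ and every unit vector $\bn$,
\[
qG(a)-\mathrm{P.V.}\int_{\R^d}\big(G(a+\ip{\bn,z})-G(a)\big)\nu(z)\,dz=q.
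\]
\end{lemma}

\begin{proof}
For every stopping time $\sigma\le S_b$, the strong Markov property gives
\begin{equation}\label{e:markov}
1-V_q(b)=\E\big[e^{-q\sigma}\big(1-V_q(b-X_\sigma)\big)\big].
\end{equation}

(i) Use \eqref{e:markov} at level $a+b$ with $\sigma=S_a$. Since $X_{S_a}\ge a$, we get $1-V_q(a+b)\ge(1-V_q(a))(1-V_q(b))$, which implies (i).

(ii) By {\bf (F4)},
\begin{equation}\label{e:square}
V_q(a)^2=\P\big(\overline X_\zeta\le a,\ \overline X_\zeta-X_\zeta\le a\big).
\end{equation}
This event contains $\{\sup_{s\le\zeta}|X_s|\le a/2\}$. With $t_0=1/(2C_0h(a/2))$, we get from \eqref{e:pruitt} and \eqref{e:h} that $V_q(a)^2\ge\frac12\P(\zeta\le t_0)\ge c(1\wedge q/h(a))$.

The event in \eqref{e:square} is also contained in $\{\zeta\le S_a,\ X_\zeta\ge-a\}$. Hence $V_q(a)^2\le qm$, where $m:=\E\int_0^{S_a}\1_{\{X_s\ge-a\}}ds$. A jump greater than $2a$ from a position in $[-a,\infty)$ takes $X$ above $a$, so at most one such jump occurs in $(0,S_a]$. By {\bf (F1)}, $m\int_{z_d>2a}\nu(z)\,dz\le1$. Restricting to the cone $z_d>|z|/2$ and using \eqref{e:sc3} and \eqref{e:h}, we find $\int_{z_d>2a}\nu(z)\,dz\ge cN(4a)\ge ch(a)$. Thus $V_q(a)^2\le cq/h(a)$.

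(iii) Take $\sigma=t\wedge S_a$ in \eqref{e:markov} with $b=a+u$, and integrate against $\chi(u)\,du$. Then $F:=1-G$ satisfies $F(a)=\E[e^{-q\sigma}F(a-X_\sigma)]$. By {\bf (F2)}, the function $g(y)=F(a-y_d)$ satisfies $\E_0\int_0^{t\wedge S_a}e^{-qs}(q-\sL)g(Y_s)\,ds=0$. Divide by $t$ and let $t\downarrow0$. Since $S_a>0$ almost surely, $(q-\sL)g(0)=0$. By isotropy, this is the claim.
\end{proof}

By (i) and (ii), $V_q$ is uniformly continuous on $\R$ and $V_q(0)=0$. We now bend it around a ball, from the outside or from the inside.

\begin{prop}\label{p:barrier}
There is a constant $C_1\ge1$ with the following property. Let $x_0\in\R^d$, $0<R\le1$ and $q\ge C_1h(R)$. Let either
\begin{alignat*}{2}
\phi(y)&=|y-x_0|-R,&\qquad O&=\{y:|y-x_0|>R\},\qquad\text{or}\\
\phi(y)&=R-|y-x_0|,& O&=\{y:R/2<|y-x_0|<R\}.
\end{alignat*}
Then $f:=V_q\circ\phi$ satisfies, for every $x$ and every bounded stopping time $\sigma\le\tau_O$,
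\begin{equation}\label{e:barrier}
\tfrac12\E_x\big[1-e^{-q\sigma}\big]\le f(x)-\E_x\big[e^{-q\sigma}f(Y_\sigma)\big]\le\tfrac32\E_x\big[1-e^{-q\sigma}\big].
\end{equation}
\end{prop}

\begin{proof}
Let $G$ be as in Lemma \ref{l:V}(iii) and put $g=G\circ\phi$. Fix $y\in O$, and let $a=\phi(y)>0$ and $\bn=\nabla\phi(y)$, which is a unit vector. By Lemma \ref{l:V}(iii),
\begin{equation}\label{e:error}
\big|(q-\sL)g(y)-q\big|\le\int_{\R^d}\big|G(\phi(y+z))-G(a+\ip{\bn,z})\big|\,\nu(z)\,dz.
\end{equation}
As $0\le G\le1$, the region $|z|>R$ contributes at most $N(R)\le ch(R)$.

Consider a shell $s/2<|z|\le s$, where $s=2^{-j}R$ and $j\ge0$. For all $v\ne0$ and $z$ we have $0\le|v+z|-|v|-\ip{v,z}/|v|\le|z|^2/(2|v|)$. Since $|y-x_0|>R/2$, it follows that on the shell
\[
|\phi(y+z)-a-\ip{\bn,z}|\le w:=s^2/R.
\]
Enclose the shell in a cube of side $2s$ with one axis along $\bn$. As $G$ is non-decreasing, the shell contributes at most
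\begin{align*}
&\nu(s/2)(2s)^{d-1}\int_{-s}^s\big(G(a+u+w)-G(a+u-w)\big)\,du\\
&\qquad=\nu(s/2)(2s)^{d-1}\int_{-w}^w\big(G(a+u+s)-G(a+u-s)\big)\,du.
\end{align*}
Indeed, both integrals equal the integral of $G'(a+u+u')$ over $[-s,s]\times[-w,w]$. By Lemma \ref{l:V}(i), the last integrand is at most $2V_q(s)$. By Lemma \ref{l:V}(ii), \eqref{e:sc1} and \eqref{e:sc3}, the contribution of the shell is therefore at most
\[
c\,\frac sR\,\ell(1/s)\sqrt{q/h(s)}\le c\,\frac sR\sqrt{q\,\ell(1/s)}\le c\,2^{-j(1-\alpha/2)}\sqrt{qh(R)}.
\]
Summing over $j$, we bound \eqref{e:error} by $c\sqrt{qh(R)}+ch(R)$, with $c$ independent of $\chi$. For large $C_1$ this is at most $q/2$. Hence
\[
q/2\le(q-\sL)g\le3q/2\qquad\text{on }O.
\]

The function $g$ is a uniform limit of $C_b^2$ functions that agree with it outside $B(x_0,R/4)$. So {\bf (F2)} applies to $g$ for $\sigma\le\tau_O$, and gives \eqref{e:barrier} with $g$ in place of $f$. Finally, $g\to f$ uniformly as the support of $\chi$ shrinks to $0$.
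\end{proof}

\section{Estimates of survival probability}\label{s:survival}

From now on, $D$ is a $C^{1,1}$ open set with characteristics $(R_0,\Lambda)$, and $T>0$ is fixed. We will often use that
\begin{equation}\label{e:Psi}
\Psi_t(x)\le\Psi_s(x)\le\sqrt{t/s}\,\Psi_t(x)\qquad\text{for }0<s\le t.
\end{equation}

\begin{prop}\label{p:up}
There is $c=c(d,\psi,T,R_1)$ such that for $0<t\le T$ and $x\in D$,
\[
\P_x(\tau_D>t)\le c\Psi_t(x)\qquad\text{and}\qquad\E_x[\tau_D\wedge t]\le ct\Psi_t(x).
\]
\end{prop}

\begin{proof}
The second bound follows from the first and \eqref{e:Psi} by integration. For the first, we may assume $\delta_D(x)\le1$, since otherwise $\Psi_t(x)\ge c$. Apply Proposition \ref{p:barrier} to the exterior of the outer ball in \eqref{e:balls}, with $R=R_1$, $q=1/t+C_1h(R_1)\le c/t$ and $\sigma=\tau_D\wedge t$. With Lemma \ref{l:V}(ii), this gives
\[
\tfrac12(1-e^{-1})\P_x(\tau_D>t)\le f(x)=V_q(\delta_D(x))\le c\Psi_t(x).\qedhere
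\]
\end{proof}

\begin{prop}\label{p:low}
Let $x\in D$ and $0<R\le R_1$. There is a ball $U\subset D$ of radius $R$, containing $x$, such that
\[
\P_x(\tau_U>t)\ge c^{-1}\Psi_t(x)e^{-cth(R)}\qquad\text{for all }t>0,
\]
where $c=c(d,\psi)$.
\end{prop}

\begin{proof}
Let $U=B(x_0,R)$ be $B(x,R)$ if $\delta_D(x)\ge R$, and the inner ball in \eqref{e:balls} otherwise. Put $q=1/t+C_1h(R)$, and let $O$ and $f$ be as in the second case of Proposition \ref{p:barrier}. By Lemma \ref{l:V}(ii) and \eqref{e:sc3},
\[
f(x)=V_q(\delta_D(x)\wedge R)\ge c\Psi_t(x).
\]
We claim that there are $\eps,\kappa\in(0,1)$, depending only on $d$ and $\psi$, such that for $s=\eps/q$,
\begin{equation}\label{e:step}
\E_y[f(Y_s);s<\tau_U]\ge\kappa f(y)\qquad\text{for all }y\in U.
\end{equation}
Since $f\le1$, iterating \eqref{e:step} $n=\lceil qt/\eps\rceil$ times gives $\P_x(\tau_U>t)\ge\kappa^nf(x)$. As $qt=1+C_1th(R)$, this proves the proposition.

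To prove \eqref{e:step}, let $a=\delta_U(y)$ and $\sigma=\tau_O\wedge s$. The ball $U$ lies in a half-space whose boundary is at distance $a$ from $y$. So $\tau_U$ is stochastically dominated by $S_a$. Using $u\wedge1\le2(1-e^{-u})$ and Lemma \ref{l:V}(ii), we get
\[
q\E_y\sigma\le q\E[S_a\wedge s]\le2\eps V_{q/\eps}(a)\le c\sqrt\eps\,f(y).
\]
For small $\eps$, \eqref{e:barrier} now yields
\[
\E_yf(Y_\sigma)\ge f(y)-\tfrac32q\E_y\sigma\ge f(y)/2.
\]
Take also $\eps\le1/(32C_0)$, so that $C_0sh(R/4)\le1/2$ by \eqref{e:h}. If $f(Y_\sigma)>0$, then either $\sigma=s<\tau_U$ or $|Y_\sigma-x_0|\le R/2$. In the latter case, by the strong Markov property and \eqref{e:pruitt}, the process stays in $B(x_0,3R/4)$ during $[\sigma,s]$ with conditional probability at least $1/2$. On that ball, $f\ge V_q(R/4)\ge c$. Since $f\le1$, we conclude that $\E_y[f(Y_s);s<\tau_U]\ge c\,\E_yf(Y_\sigma)$, and \eqref{e:step} follows.
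\end{proof}

For the upper bound on $p_D$, we need Proposition \ref{p:up} with an exponential weight and a restriction on the jumps.

\begin{lemma}\label{l:weight}
There is $c=c(d,\psi,T,R_1)$ such that for $0<s\le T$, $x\in D$, $\rho>0$ and $|\xi|\le1/\rho$,
\[
\E_x\big[e^{\ip{\xi,Y_s-x}};\,s<\tau_D,\ J_s\le\rho\big]\le c\Psi_s(x)\exp\big(2s|\xi|^2\Sigma(\rho)-sN(\rho)/2\big).
\]
\end{lemma}

\begin{proof}
Write $u=s/2$, $\tau=\tau_D$ and $W=\ip{\xi,M^\rho}$. We have $\E e^{\pm W_v}=e^{mv}$, where
\[
m:=\int_{|z|\le\rho}\big(\cosh\ip{\xi,z}-1\big)\nu(z)\,dz\le|\xi|^2\Sigma(\rho).
\]
On $\{J_s\le\rho\}$ we have $\ip{\xi,Y_s-x}=W_s$. Keep the survival condition only on $[0,u]$, and the restriction on the jumps only on $(u,s]$. By independence of increments, the expectation in the lemma is at most
\begin{equation}\label{e:half}
\E_x\big[e^{W_u};u<\tau\big]\,e^{mu-uN(\rho)}.
\end{equation}
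Stop the martingale $e^{-mv}\cosh W_v$ at $u\wedge\tau$. Since $\cosh\ge1$, we obtain
\begin{align*}
e^{-mu}\E_x[\cosh W_u;u<\tau]&\le1-\E_x[e^{-m\tau};\tau\le u]\\
&\le\P_x(\tau>u)+m\E_x[\tau\wedge u]\le c(1+mu)\Psi_u(x),
\end{align*}
where the last step is Proposition \ref{p:up}. As $e^{W_u}\le2\cosh W_u$, \eqref{e:half} is at most $c\Psi_u(x)e^{3mu-uN(\rho)}$. Now use \eqref{e:Psi}.
\end{proof}

\section{Small time Dirichlet heat kernel estimates}\label{s:proof}

We use Lemma \ref{l:scaling} with $R_*=\infty$ if {\bf (C)} holds, and with $R_*=4+2\diam D$ otherwise. An unnumbered multiplicative constant $c$ may now depend on $d,\psi,T,R_1$ and $R_*$.

Under {\bf (S-2)}, since $\ell$ is continuous and positive, there is $C_2\ge1$ such that $\ell^*\le C_2\ell$ on $[1,\infty)$. Also $\vartheta_a(t)\in(0,1]$ and $\ell^*(1/\vartheta_a(t))\ge a/t$. Therefore
\begin{equation}\label{e:theta}
t\ell(1/s)\le a\ \ \text{ if }\vartheta_a(t)<s\le1,\qquad t\ell(1/s)\ge a/C_2\ \ \text{ if }0<s\le\vartheta_a(t).
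\end{equation}

The function $t\mapsto\vartheta_a(t)$ is left-continuous, and $\nu(r)$ is comparable to the continuous function $r^{-d}\ell(1/r)$. So Lemma \ref{l:ae} applies to each of the bounds below. It is thus enough to prove them for every $t$ and $x$ and almost every $y$, and we may use \eqref{e:formula}.

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
Let $0<t\le T$ and $r=|x-y|$.

\medskip
{\bf (Upper bound)} Let $r>0$. For $0<\rho\le\infty$, put
\[
I(\rho):=\frac1{t\Psi_t(x)\Psi_t(y)}\int_0^t\P_{x,y}\big(A_s\cap\{Z_s\le\rho\}\big)\,ds.
\]
By \eqref{e:Psi}, $\int_0^t\Psi_s(x)\Psi_{t-s}(y)\,ds\le\pi t\Psi_t(x)\Psi_t(y)$. So Proposition \ref{p:up} gives $I(\infty)\le c$.

Next, let $\rho<\infty$, $0\le\lambda\le1/\rho$ and $\xi=\lambda(y-x)/r$. On $A_s\cap\{Z_s\le\rho\}$ we have $J_s\vee J'_{t-s}\le\rho$ and
\[
\ip{\xi,Y_s-x}+\ip{-\xi,Y'_{t-s}-y}=\lambda r+\ip{\xi,Y_s-Y'_{t-s}}\ge\lambda r-1.
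\]
Apply the exponential Chebyshev inequality, and then Lemma \ref{l:weight} to each of the two independent paths. This gives
\begin{equation}\label{e:I}
I(\rho)\le c\exp\big(-\lambda r+2t\lambda^2\Sigma(\rho)-tN(\rho)/2\big)\qquad\text{for }0\le\lambda\le1/\rho.
\end{equation}

We treat (i) and (ii) together. Define $u$ and $A$ by
\begin{alignat*}{3}
u&=r,&\qquad A&=T\sup\nolimits_{[1,\infty)}\ell&\qquad&\text{in (i)},\\
u&=\theta_{a_0}(r,t),& A&=a_0:=2(d+3)C_2/(\kappa_1\omega)&&\text{in (ii)}.
\end{alignat*}
In both cases, using \eqref{e:theta} for (ii),
\begin{equation}\label{e:A}
t\ell(1/s)\le A\qquad\text{for }u<s\le1.
\end{equation}
Put $b:=\frac12\wedge\frac{\beta}{2\kappa_2\omega A}$, and let $n$ be the least non-negative integer with $2^nu\ge1$. Splitting \eqref{e:formula} according to the size of $Z_s$, we get
\begin{equation}\label{e:sum}
\frac{p_D(t,x,y)}{t\Psi_t(x)\Psi_t(y)}\le\sum_{k=-\infty}^n\nu(2^{k-1}u)I(2^ku)+\nu(2^nu)I(\infty).
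\end{equation}
We show that the right side is at most $c\nu(u)e^{-btN(u)}$.

\smallskip
\emph{The terms with $k\ge1$, and the last term.} For $1\le k\le n$ we have $2^ku<2$, and \eqref{e:A} gives
\[
t\big(N(u)-N(2^ku)\big)\le\kappa_2\omega A\,k\log2+TN(1).
\]
By \eqref{e:sc3} and the choice of $b$, it follows that
\begin{equation}\label{e:large}
\nu(2^ku)e^{-btN(2^ku)}\le c\,2^{-k\beta/2}\nu(u)e^{-btN(u)}\qquad\text{for }0\le k\le n,
\end{equation}
the case $k=0$ being trivial. By \eqref{e:sc1} and \eqref{e:I} with $\lambda=0$, the $k$-th term of \eqref{e:sum} is at most $c$ times the left side of \eqref{e:large}. The same holds for the last term with $k=n$, because $tN(2^nu)\le TN(1)$. These bounds are summable in $k$.

\smallskip
\emph{The terms with $k=-j\le0$.} By \eqref{e:sc1}, $\nu(2^{-j-1}u)\le c2^{(d+2)j}\nu(u)$. So it suffices to prove
\begin{equation}\label{e:small}
I(2^{-j}u)\le c\,2^{-(d+3)j}e^{-tN(u)/2}\qquad\text{for }j\ge0.
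\end{equation}

Suppose first that $u=r$. Then $tK(r)\le c$. For $r<1$ this follows from \eqref{e:sc2}, \eqref{e:A} and the continuity of $\ell$, and for $r\ge1$ from $K(r)\le h(1)$. Take $\lambda=2^{(1-\alpha/2)j}/r\le2^j/r$. By \eqref{e:sc2}, $t\lambda^2\Sigma(2^{-j}r)\le ctK(r)\le c$. Hence \eqref{e:I} gives
\[
I(2^{-j}u)\le c\exp\big(-2^{(1-\alpha/2)j}\big)e^{-tN(u)/2},
\]
which implies \eqref{e:small}.

Suppose now that $u>r$. Then we are in case (ii) and $u=\vartheta_{a_0}(t)$. By \eqref{e:theta},
\[
t\big(N(2^{-j}u)-N(u)\big)\ge\kappa_1\omega\,(a_0/C_2)\,j\log2=2(d+3)j\log2.
\]
So \eqref{e:small} follows from \eqref{e:I} with $\lambda=0$.

\smallskip
We have proved $p_D(t,x,y)\le c\Psi_t(x)\Psi_t(y)\,t\nu(u)e^{-btN(u)}$. For $u\le1$ we have $N(u)\asymp h(u)$, with constants depending only on $d$ and $\psi$. For $u>1$ we have $th(u)\le Th(1)$. This gives both upper bounds. The constants $c_2$ and $c_5$ have the stated dependence, since $b=b(d,\psi,T)$ in (i) and $b=b(d,\psi)$ in (ii).

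\medskip
{\bf (Lower bound)} Let $r>0$ and $R=R_1\wedge(r/8)$. Let $U\ni x$ and $U'\ni y$ be the balls of radius $R$ given by Proposition \ref{p:low}. If $Y$ stays in $U$ and $Y'$ stays in $U'$ up to time $t$, then for every $s\in(0,t)$,
\[
J_s\vee J'_{t-s}\le r/4\qquad\text{and}\qquad r/2\le Z_s\le3r/2.
\]
In particular, $A_s$ occurs. By \eqref{e:h}, $h(R)\le64h(r)+h(R_1)$. Thus \eqref{e:formula}, \eqref{e:sc1} and Proposition \ref{p:low} give
\begin{equation}\label{e:onejump}
p_D(t,x,y)\ge t\nu(3r/2)\,\P_x(\tau_U>t)\,\P_y(\tau_{U'}>t)\ge c\Psi_t(x)\Psi_t(y)H_{c_1}(t,r),
\end{equation}
with $c_1=c_1(d,\psi)$. This proves the lower bound in (i), and in (ii) when $r\ge\vartheta:=\vartheta_\eta(t)$.

It remains to consider (ii) with $0\le r<\vartheta$. Now put $R=R_1\vartheta$, choose a ball $B(x_0,R)\subset D$ containing $x$, and let
\[
E:=B(x_0,R/2)\setminus\big(B(x,R/8)\cup B(y,R/8)\big).
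\]
The volume of $E$ is at least $c\vartheta^d$. For $z\in E$, both $|z-x|$ and $|z-y|$ lie in $[R/8,3\vartheta]$. Moreover $\delta_D(z)\ge R/2$, and $1\wedge v^{-1}\ge e^{-v}$ gives $\Psi_{t/2}(z)^2\ge e^{-th(R/8)}$. By the Chapman--Kolmogorov equation and \eqref{e:onejump},
\begin{align*}
p_D(t,x,y)&\ge\int_Ep_D(t/2,x,z)p_D(t/2,y,z)\,dz\\
&\ge c\Psi_t(x)\Psi_t(y)\,\vartheta^d\big(t\nu(\vartheta)\big)^2e^{-(c_1+1)th(R/8)}.
\end{align*}
Finally, $t\vartheta^d\nu(\vartheta)\ge\kappa_1\eta/C_2$ by \eqref{e:theta}, and $h(R/8)\le64R_1^{-2}h(\vartheta)$ by \eqref{e:h}. The lower bound in (ii) follows with $c_4=64(c_1+1)R_1^{-2}\ge c_1$.
\end{proof}

\section{Examples}\label{s:example}

The first example has a discontinuous L\'evy density, so it is not covered by \cite{CKK}.

\begin{example}
Let $\nu(r)=r^{-d}$ for $r\le1$ and $\nu(r)=\frac12r^{-d-1}$ for $r>1$. Then {\bf (A$_0$)}, {\bf (C)} and {\bf (S-1)} hold with $\ell(r)=1\wedge r$. For $r\le1$ we have $L(r)=\log(e/r)$ and $K(r)=1/2$. In any $C^{1,1}$ open set, for $t\le T$ and $0<|x-y|\le1$, Theorem \ref{t:main}(i) gives
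\[
c^{-1}t|x-y|^{-d+c_1t}\le\frac{p_D(t,x,y)}{\Psi_t(x)\Psi_t(y)}\le ct|x-y|^{-d+c_2t}.
\]
Here $\Psi_t(x)=1\wedge\big(t\log(e/\delta_D(x))\big)^{-1/2}$ when $\delta_D(x)\le1$.
\end{example}

The second example explains the last sentence of Theorem \ref{t:main}.

\begin{example}\label{ex:diam}
Let $\nu(r)=(1+r^{-d})e^{-r}$. This density satisfies {\bf (S-1)} and conditions {\bf (A)} and {\bf (B)} of \cite{CKK}, but not {\bf (C)}. The balls $B(0,n)$, $n\ge1$, have common $C^{1,1}$ characteristics. Suppose that the bounds in Theorem \ref{t:main}(i), with $T=2$, held for all of them with the same constants. Letting $n\to\infty$, we would get $p(t,x)\asymp e^{-|x|}$ for $t\in\{1,2\}$ and almost every $|x|\ge1$. Integrating $p(1,z)p(1,x-z)$ over the unit neighborhood of the segment $[0,x]$ would then give $p(2,x)\ge c|x|e^{-|x|}$ for large $|x|$, a contradiction.
\end{example}

\end{document}
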